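\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\f}{\varphi}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ri}{\mathrm i}
\newcommand{\h}{\mathscr H}
\newcommand{\A}{\mathscr A}
\newcommand{\J}{\mathscr J}
\newcommand{\fA}{\mathfrak A}
\newcommand{\mB}{\mathcal B}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\sT}{\mathsf T}
\newcommand{\sD}{\mathsf D}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sB}{\mathsf B}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Isoc}{\operatorname{Iso}_{\rm c}}
\newcommand{\Isof}{\operatorname{Iso}_{\rm f}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
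\newcommand{\const}{\operatorname{const}}
\newcommand{\bl}{$\blacksquare$}
\newcommand{\Pf}{{\bf Proof. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Krein's trace formula for isometries of Banach spaces]
{Krein's trace formula for isometries of Banach spaces and operator Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Krein's trace formula holds on every complex Banach space. If the
difference of two invertible isometries has summable approximation numbers, then
the pair has a real integrable spectral shift function, and the formula is valid
for all operator Lipschitz functions, the trace being the sum of the eigenvalues.
The same is true for generators of groups of isometries. These results follow
from a transference theorem: compact perturbations of isometries always have a
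unitary model with the same eigenvalues. For nuclear perturbations an integrable
spectral shift function need not exist.
\end{abstract}

\maketitle

\tableofcontents

\section{\bf Introduction}
\label{intr}

The trace formula of perturbation theory goes back to I.M. Lifshits \cite{Li} and
M.G. Krein \cite{Kr1}. Its version for unitary operators is due to Krein
\cite{Kr2}. If $U$ and $V$ are unitary and $U-V$ is of trace class, then there is
a real integrable function $\bxi$ on the unit circle $\T$, a {\it spectral shift
function}, such that
\begin{equation}
\label{LK}
\trace\big(f(U)-f(V)\big)=\int_\T f'(\z)\bxi(\z)\,d\z
\end{equation}
whenever the Fourier series of $f'$ converges absolutely.

Peller \cite{Pe1} enlarged the class of admissible functions to the Besov class
$B^1_{\infty,1}$. The exact class was found in \cite{Pe2} for self-adjoint
operators, and by Aleksandrov and Peller \cite{AP1} for unitary operators. It
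consists of the {\it operator Lipschitz} functions, that is, the functions $f$
such that $\|f(U)-f(V)\|\le\const\|U-V\|$ for all unitary $U$ and $V$. An account
of this class is given in \cite{AP2}.

Formula \eqref{LK} can be written down without a Hilbert space. On a Banach space
$X$ the part of unitary operators is played by invertible linear isometries. For
such an operator $U$ and a Lipschitz function $f$, the series
$f(U)=\sum\widehat f(n)U^n$ converges absolutely. The part of the trace class is
played by the ideal $\bS_1(X)$ of operators with summable approximation numbers,
and the trace is the sum of the eigenvalues. Two questions arise.

\medskip

(a) {\it Does every pair of invertible isometries with difference in $\bS_1(X)$
have an integrable spectral shift function?}

(b) {\it If so, for which functions $f$ is formula \eqref{LK} true?}

\medskip

Trace formulae on Banach spaces were obtained by Mirotin \cite{Mi1}, \cite{Mi2}
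for nuclear perturbations of generators of holomorphic semigroups and of
nonpositive operators. They concern special classes of analytic functions, and the
spectral shift appears in them as a distribution or as an analytic function on a
contour surrounding the spectrum. Lipschitz type estimates on Banach spaces were
studied in \cite{RST} for operators that have a spectral measure.

The Hilbert space proofs of \eqref{LK} do not apply here. An isometry need not have
a spectral measure, so there are no double operator integrals. Krein passes from
$V$ to $U$ by unitary rank one perturbations, while the proofs in \cite{BS} and
\cite{AP1} differentiate along a path of unitary operators. On a Banach space the
required intermediate isometries may not exist.

The main result of this paper, Theorem \ref{main} in \S\,\ref{Trace}, answers both
questions.

\medskip

{\it On an arbitrary complex Banach space, every pair of invertible isometries
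$U$, $V$ with $U-V\in\bS_1(X)$ has a real integrable spectral shift function. For
every operator Lipschitz function $f$, the eigenvalues of $f(U)-f(V)$ are
absolutely summable and \eqref{LK} holds.}

\medskip

No assumption is made on $X$, not even the approximation property. No other real
function $f$ has this property, as one sees already on Hilbert space. In
\S\,\ref{Nuc} we show that the ideal $\bS_1(X)$ cannot be replaced with the ideal
of nuclear operators.

We deduce the main result from the Hilbert space theorem of \cite{AP1} by means of
a transference theorem, proved in \S\,\ref{Model}. It provides a unitary
representation $\pi$ of the isometry group of $X$ with the following property. If
$U-V$ is compact, then $f(U)-f(V)$ and $f(\pi(U))-f(\pi(V))$ have the same nonzero
eigenvalues with the same multiplicities. The same holds for all operators in the
ideal generated by compact differences of isometries.

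The representation is built in \S\,\ref{Comp} and \S\,\ref{Inner}, after some
preliminaries in \S\,\ref{Prel}. In finite dimensions one simply takes an invariant
inner product. Invariant inner products for isometries that differ from the
identity by finite rank operators were used by Cabello S\'anchez \cite{Ca} and
Talponen \cite{Ta}, and the Hilbert components of Kalton and Wood \cite{KW} are
closely related. Groups of finite rank and compact perturbations of the identity
were studied by Ferenczi and Rosendal \cite{FR}. The main difficulty is to pass
from compact perturbations to finite rank ones. For this we use iterated
commutators. This idea comes from the proofs of Jordan's theorem on finite linear
groups by Bieberbach \cite{Bi} and Frobenius \cite{Fr}.

In the last section, \S\,\ref{Herm}, we treat Hermitian operators. We obtain the
Lifshits--Krein formula for generators of groups of isometries. We also carry over
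to Banach spaces the higher order formulae of Koplienko and of Potapov, Skripka and
Sukochev, and the Helton--Howe formula with an integrable principal function.

\section{\bf Eigenvalues, traces and functions of isometries}
\label{Prel}

All spaces are complex, and an {\it isometry} is always linear and invertible. We
write $\mB(X)$ for the algebra of bounded operators on $X$ and $\Iso(X)$ for the
group of isometries. The isometries $g$ for which $g-I$ is compact form a normal
subgroup $\Isoc(X)$. Those for which $g-I$ has finite rank form a normal subgroup
$\Isof(X)$.

For a compact operator $T$, let $\lambda_1(T),\lambda_2(T),\dots$ be its nonzero
eigenvalues. They are repeated according to algebraic multiplicity, arranged by
nonincreasing modulus, and completed with zeros if there are finitely many. We put
$$
\trace T=\sum_j\lambda_j(T)
$$
whenever the series converges absolutely. The approximation numbers of $T$ are
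$a_j(T)=\inf\{\|T-R\|:\rank R<j\}$. For $1\le p<\infty$ let $\bS_p(X)$ be the ideal
of operators with $\{a_j(T)\}\in\ell^p$. On Hilbert space this is the Schatten--von
Neumann class. We use the following known facts, see \cite{Ko} and \cite{Pi}. If
$T\in\bS_p(X)$, then $\{\lambda_j(T)\}\in\ell^p$. Operators in $\bS_1(X)$ are
nuclear, and if $X$ has the approximation property, their nuclear trace equals the
sum of their eigenvalues.

Let $\A(X)$ be the set of operators of the form $T=\sum c_ku_k$, where
$u_k\in\Iso(X)$ and $\sum|c_k|<\infty$. Let $\|T\|_\A$ be the infimum of
$\sum|c_k|$ over all such representations. Then $\A(X)$ is a Banach algebra and
$\|T\|\le\|T\|_\A$.

Let $A(\T)$ be the algebra of absolutely convergent Fourier series. For
$u\in\Iso(X)$ and $\f\in A(\T)$ put $\f(u)=\sum\widehat\f(n)u^n$. The map
$\f\mapsto\f(u)$ is a contractive homomorphism into $\A(X)$. It is well known that
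$\sigma(\f(u))=\f(\sigma(u))$ and that $\f(u)=0$ if $\f$ vanishes in a neighbourhood
of the spectrum $\sigma(u)$. The Carlson--Beurling inequality
\begin{equation}
\label{CB}
\|\f\|_{A(\T)}\le\const\big(\|\f\|_{L^2}+\|\f\|_{L^2}^{1/2}\|\f'\|_{L^2}^{1/2}\big)
\end{equation}
shows that Lipschitz functions belong to $A(\T)$.

Fix a smooth function $\chi$ on $\R$ such that $\chi=1$ on $[-1,1]$ and $\chi=0$
off $(-2,2)$. For $0<\rho\le1$ put $\chi_\rho(e^{\ri\theta})=\chi(\theta/\rho)$,
$|\theta|\le\pi$. By \eqref{CB}, there is a constant $C\ge1$ such that
\begin{equation}
\label{cut}
\|\chi_\rho\|_{A(\T)}\le C,\qquad
\|(\z-1)\chi_\rho\|_{A(\T)}\le C\rho,\qquad
\Big\|\frac{1-\chi_\rho}{\z-1}\Big\|_{A(\T)}\le\frac C\rho .
\end{equation}

The next lemma is essentially known. Part (i) is a quantitative form of a theorem
of Gelfand. For the approximation in (iii), compare \cite{FR}, Theorem 3.4.

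\begin{lem}
\label{basic}
Let $u\in\Iso(X)$ and $g\in\Isoc(X)$.

{\rm(i)} $\|u-I\|_\A\le\const\cdot\max\{|\lambda-1|:\lambda\in\sigma(u)\}$.

{\rm(ii)} If $\|u^n-I\|<1$ for all $n\ge1$, then $u=I$.

{\rm(iii)} If $\f\in A(\T)$ vanishes near $1$, then $\f(g)$ has finite rank. The
finite rank operators $(g-I)(I-\chi_\rho(g))$ tend to $g-I$ in $\A(X)$ as
$\rho\to0$. Moreover, $a_j(g-I)\le\const|\lambda_j(g-I)|$ for all $j$.
\end{lem}

\Pf If $\sigma(u)\subset\{e^{\ri\theta}:|\theta|<\rho\}$ and $\rho\le1$, then
$u-I=(u-I)\chi_\rho(u)$, and so $\|u-I\|_\A\le C\rho$. Since always
$\|u-I\|_\A\le2$, this proves (i). Under the hypothesis of (ii) we have
$\sigma(u)=\{1\}$, and (i) applies.

Each $\lambda\in\sigma(g)\setminus\{1\}$ is isolated, and its Riesz projection
$P_\lambda$ has finite rank. By (i), applied to $\bar\lambda g$ on $P_\lambda X$, we
have $gP_\lambda=\lambda P_\lambda$. Hence, if $\f$ vanishes near $1$, then
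$\f(g)=\sum_{\lambda\ne1}\f(\lambda)P_\lambda$ and the sum is finite. Thus the rank
of $(g-I)(I-\chi_\rho(g))$ is at most the number of eigenvalues $e^{\ri\theta}$ of
$g$ with $\rho<|\theta|\le\pi$. Its distance to $g-I$ in $\A(X)$ is at most $C\rho$.
Letting $\rho$ decrease to $\frac\pi2|\lambda_j(g-I)|$ gives the last assertion when
this number is less than $1$. Otherwise the assertion is trivial. \bl

\medskip

In particular, two isometries $U$ and $V$ satisfy $U-V\in\bS_p(X)$ if and only if
$UV^{-1}-I$ is compact and its eigenvalues belong to $\ell^p$.

Finally, recall that an operator $A\in\mB(X)$ is {\it Hermitian} if $\phi(Ax)$ is
real whenever $x\in X$, $\phi\in X^*$ and $\|x\|=\|\phi\|=\phi(x)=1$. This happens
if and only if $e^{\ri tA}$ is an isometry for all real $t$. If $A$ and $B$ are
Hermitian, then so is $\ri(AB-BA)$. See \cite{BD}.

\section{\bf Isometries that are compact perturbations of the identity}
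\label{Comp}

The purpose of this section is to prove the following alternative.

\begin{thm}
\label{alt}
Let $Y$ be a Banach space with $\Isoc(Y)\ne\{I\}$. Then either $\Isof(Y)\ne\{I\}$,
or $\Isoc(Y)$ contains a nontrivial commutative subgroup that is normal in
$\Iso(Y)$.
\end{thm}

We need two lemmas. The first one produces a Hermitian operator of finite rank as
a renormalized limit of iterated commutators.

\begin{lem}
\label{zass}
Let $g,h\in\Isoc(Y)$, $\|g-I\|<\frac12$ and $\|h-I\|<\frac12$. If $gh\ne hg$, then
$\Isof(Y)\ne\{I\}$.
\end{lem}

\Pf Define an isometry $\sT$ of $\mB(Y)$ by $\sT z=gzg^{-1}$, and let $\sD=\sT-I$.
Put
$$
c_0=h,\qquad c_{k+1}=gc_kg^{-1}c_k^{-1},\qquad z_k=c_k-I,\qquad\e_k=\|z_k\|.
$$
Then $z_{k+1}c_k=\sD z_k$. Therefore $\e_{k+1}=\|gz_k-z_kg\|\le2\|g-I\|\e_k$, and
\begin{equation}
\label{rec}
z_{k+1}=\sD z_k+d_k,\qquad\text{where}\quad d_k=-z_{k+1}z_k,\quad
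\|d_k\|\le\e_k\e_{k+1}.
\end{equation}

All the numbers $\e_k$ are positive. Indeed, $c_1\ne I$. If $c_{k+2}=I$, then $g$
commutes with $c_{k+1}$, and so $g^nc_kg^{-n}=c_{k+1}^nc_k$. This gives
$\|c_{k+1}^n-I\|\le2\e_k<1$ for all $n$, whence $c_{k+1}=I$ by
Lemma \ref{basic}(ii). Put
$$
r=\limsup_{k\to\infty}\e_k^{1/k}\le2\|g-I\|<1.
$$

{\it Step 1. We have $r>0$.} Suppose that $r=0$. For small $t>0$ choose an index
$l=l(t)$ at which $\e_lt^{-l}$ is maximal. Then $l(t)\to\infty$ as $t\to0$, and
\begin{equation}
\label{max}
\e_{l+n}\le t^n\e_l,\qquad n\ge-1.
\end{equation}
Let $\rho=t/(4C)$. By \eqref{cut}, \eqref{rec} and \eqref{max},
$$
\|\chi_{2\rho}(\sT)z_l\|\le2C\rho\,\e_{l-1}+C\e_{l-1}\e_l
\le\big(\tfrac12+C\e_{l-1}\big)\e_l .
$$
Put $\sQ=I-\chi_{2\rho}(\sT)$ and $\sB=\beta(\sT)$, where
$\beta=(1-\chi_\rho)/(\z-1)$. Then $\sB\sQ\sD=\sQ$ and $\|\sB\|\le4C^2/t$. Hence
$\sQ z_k=\sB\sQ(z_{k+1}-d_k)$. We iterate this identity. Since $r=0$, the remainder
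$\sB^n\sQ z_{l+n}$ tends to zero, and we obtain
$$
\|\sQ z_l\|=\Big\|\sum_{n\ge0}\sB^{n+1}\sQ d_{l+n}\Big\|
\le(1+C)\sum_{n\ge0}\Big(\frac{4C^2}t\Big)^{n+1}t^{2n+1}\e_l^2\le\const\e_l^2
$$
for small $t$. Adding the two estimates, we get $\e_l\le(\frac12+o(1))\e_l$ as
$t\to0$. This is a contradiction.

\medskip

{\it Step 2. The renormalized limit.} The spectrum of $\sT$ lies in the countable
compact set $\Sigma=\{\lambda/\mu:\lambda,\mu\in\sigma(g)\}$. So we can choose
numbers $r^2<s<\varrho<\varrho'<r$ such that $\Sigma$ does not meet the set
$\{\varrho\le|\z-1|\le\varrho'\}$. Take a smooth function $\psi$ on $\T$ such that
$0\le\psi\le1$, $\psi(\bar\z)=\psi(\z)$, $\psi(\z)=0$ for $|\z-1|\le\varrho$, and
$\psi(\z)=1$ for $|\z-1|\ge\varrho'$. From now on let
$$
\beta=\frac\psi{\z-1},\qquad\sQ=\psi(\sT),\qquad\sB=\beta(\sT).
$$
Then $\sQ^2=\sQ=\sB\sD$ and $\sB\sQ=\sB$. The Fourier coefficients of $\beta$ are
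real. Since $|\beta|\le1/\varrho$, inequality \eqref{CB} gives
\begin{equation}
\label{betak}
\|\beta^k\|_{A(\T)}\le\const k\varrho^{-k},\qquad k\ge1 .
\end{equation}
The spectral radius of $\sD(I-\sQ)$ is less than $\varrho$. We also have
$\e_k^2=O(s^k)$ and $\|d_k\|=O(s^k)$.

For $k\ge1$ put $w_k=\sB^kz_k$. By \eqref{rec}, $w_{k+1}-w_k=\sB^{k+1}d_k$. In view
of \eqref{betak}, the sequence $w_k$ converges in norm to an operator $w$, and
$\sQ w=w$.

We claim that $w\ne0$. If $w=0$, then
$$
\sQ z_k=\sD^kw_k=-\sum_{j\ge k}\sB^{j+1-k}d_j=O(s^k).
$$
On the other hand, by \eqref{rec},
$$
(I-\sQ)z_k=\sD^k(I-\sQ)z_0+\sum_{j<k}\sD^{k-1-j}(I-\sQ)d_j=O(\varrho^k).
$$
Thus $r\le\varrho$, which is false.

\medskip

{\it Step 3. The operator $\ri w$ is Hermitian and has finite rank.} Let
$\|x\|=\|\phi\|=\phi(x)=1$. If $c=I+z$ is an isometry, then $\re\phi(zx)\le0$. The
same inequality for $c^{-1}=I-z+z^2c^{-1}$ gives $\re\phi(zx)\ge-\|z\|^2$. Apply this
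to the isometries $g^nc_kg^{-n}=I+\sT^nz_k$. Since $\beta^k$ has real Fourier
coefficients,
$$
|\re\phi(w_kx)|\le\|\beta^k\|_{A(\T)}\,\e_k^2\longrightarrow0 .
$$
Hence $\ri w$ is Hermitian.

Let $P$ be the sum of the Riesz projections of $g$ at the eigenvalues $\lambda$ with
$|\lambda-1|>\varrho/3$, and let $P'=I-P$. The subspace $P'\mB(Y)P'$ is invariant
under $\sT$, and the spectrum of $\sT$ on it lies in $\{|\z-1|\le2\varrho/3\}$. So
$\sQ$ vanishes on this subspace. Therefore
$$
P'wP'=P'(\sQ w)P'=\sQ(P'wP')=0 .
$$
As $P$ has finite rank, so does $w$. Consequently $e^{tw}\in\Isof(Y)$ for real $t$,
and $e^{tw}\ne I$ for small $t\ne0$. \bl

\medskip

The second lemma supplies commutators that are close to the identity.

\begin{lem}
\label{recur}
If $g,h\in\Isoc(Y)$, then there are nonzero integers $n_k$ such that
$\|g^{n_k}hg^{-n_k}-h\|\to0$.
\end{lem}

\Pf For $x\in Y$ and $\phi\in Y^*$, the bounded sequence $\{\phi(g^nx)\}_{n\in\Z}$
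has its spectrum in the countable set $\sigma(g)$. By Loomis's theorem \cite{Lo},
it is almost periodic. Finitely many almost periodic sequences have common nonzero
$\e$-almost periods for every $\e>0$. By Lemma \ref{basic}(iii), the operators
$L=h-I$ and $L'=h^{-1}-I$ are norm limits of finite rank operators, and only
countably many vectors and functionals occur in these approximations. So we can
choose $n_k\ne0$ such that the isometries $y_k=g^{n_k}$ satisfy
\begin{equation}
\label{sand}
\|S(y_k^{\pm1}-I)T\|\to0\qquad\text{for}\quad S,T\in\{L,L'\}.
\end{equation}

Put $c_k=h^{-1}y_khy_k^{-1}$ and $M_k=y_kLy_k^{-1}-L$. Then
$$
(c_k-I)^3=h^{-1}M_k(I+L')\,M_k\,(I+L')M_k .
$$
Expand everything except the middle factor $M_k$. Each of the resulting terms
contains a block
$$
Sy_k^{-a}M_ky_k^{b}T=Sy_k^{1-a}Ly_k^{b-1}T-Sy_k^{-a}Ly_k^{b}T,
$$
where $S,T\in\{L,L'\}$ and $a,b\in\{0,1\}$. By \eqref{sand}, both operators on the
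right tend to $SLT$ in norm. Hence $\|(c_k-I)^3\|\to0$, and so the spectral radius
of $c_k-I$ tends to zero. By Lemma \ref{basic}(i), $\|c_k-I\|\to0$. \bl

\medskip

{\bf Proof of Theorem \ref{alt}.} Assume that $\Isof(Y)=\{I\}$. By
Lemma \ref{zass}, the elements of the set
$\Omega=\{g\in\Isoc(Y):\|g-I\|<\frac12\}$ commute with each other. This set is
invariant under conjugation by isometries. If $\Omega\ne\{I\}$, it generates the
required subgroup.

Suppose that $\Omega=\{I\}$, and let $g,h\in\Isoc(Y)$. By Lemma \ref{recur}, there
is $n\ne0$ such that $g^nhg^{-n}h^{-1}\in\Omega$. Thus $g^n$ commutes with $h$.
Choose a smooth function $\f$ such that $\f(\z^n)=\z$ for $\z$ near $1$. By
Lemma \ref{basic}(iii), $g-\f(g^n)$ has finite rank. Hence so does $gh-hg$, and
$ghg^{-1}h^{-1}\in\Isof(Y)=\{I\}$. Therefore the group $\Isoc(Y)$ itself is
commutative. \bl

\section{\bf An invariant inner product}
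\label{Inner}

In this section we show that a single nontrivial element of $\Isoc(Y)$ gives rise
to an inner product preserved by {\it all} isometries of $Y$.

\begin{thm}
\label{core}
Let $Y$ be a Banach space with $\Isoc(Y)\ne\{I\}$. Then there are a nonzero linear
subspace $Y_0$, not necessarily closed, and an inner product $(\cdot,\cdot)$ on it
with the following properties:

{\rm(i)} both $Y_0$ and $(\cdot,\cdot)$ are invariant under $\Iso(Y)$;

{\rm(ii)} for every $y\in Y_0$, the functional $x\mapsto(x,y)$ on $Y_0$ is continuous
in the norm of $Y$.
\end{thm}

We use John's theorem \cite{Jo}. The unit ball of a normed space of complex
dimension $m$ contains a unique ellipsoid of maximal volume. It defines an inner
product, which we call {\it John's inner product}. This inner product is preserved
by all isometries between such spaces, and its norm satisfies
$\|x\|\le|x|\le\sqrt{2m}\,\|x\|$.

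\medskip

{\bf Proof of Theorem \ref{core}.} By Theorem \ref{alt}, there are two cases.

\medskip

{\it Case 1. There is a nontrivial commutative subgroup $N\subset\Isoc(Y)$ that is
normal in $\Iso(Y)$.} For a character $\omega\ne1$ of $N$ put
$$
Y_\omega=\{y\in Y:\ gy=\omega(g)y\ \text{ for all }g\in N\}.
$$
If $g\in N$ and $\lambda\ne1$ is an eigenvalue of $g$, then $N$ acts on the finite
dimensional space $P_\lambda Y$ as a bounded commutative group. So $P_\lambda Y$ is
the direct sum of the spaces $Y_\omega$ with $\omega(g)=\lambda$. It follows that
each $Y_\omega$ is finite dimensional, and that it is the range of a bounded
projection $P_\omega$ that annihilates the other spaces $Y_{\omega'}$. By
Lemma \ref{basic}(i), not all the $Y_\omega$ are zero.

Let $Y_0$ be the algebraic direct sum of the $Y_\omega$. Give each summand John's
inner product and declare the summands orthogonal. Since $N$ is normal, every
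isometry of $Y$ permutes the summands, and (i) follows. For $y\in Y_\omega$ we have
$(x,y)=(P_\omega x,y)$, which gives (ii).

\medskip

{\it Case 2. The group $N=\Isof(Y)$ is nontrivial.} Let $\fA$ be the linear span of
the operators $n-I$, $n\in N$. It is an algebra. For a finite set $S\subset N$, let
$\Gamma_S$ be the norm closure of the group generated by $S$, and put
$$
F_S=\sum_{s\in S}(s-I)Y,\qquad\fA_S=\spn\{\gamma-I:\gamma\in\Gamma_S\}.
$$
Each operator $\gamma-I$ maps $Y$ into $F_S$ and vanishes on the subspace
$\bigcap_{s\in S}\ker(s-I)$, which has finite codimension. So $\Gamma_S$ is compact.
The operator $Q=I-\int_{\Gamma_S}\gamma\,d\gamma$ is a projection onto $F_S$, and
$a=QaQ$ for $a\in\fA_S$. The group $\Gamma_S$ is unitary for John's inner product on
$F_S$. Thus $\fA_S$ is a finite dimensional $C^*$-algebra, in which
$(\gamma-I)^*=\gamma^{-1}-I$. These involutions agree, and they make
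$\fA=\bigcup_S\fA_S$ a $*$-algebra. Conjugation by any isometry of $Y$ is a
$*$-automorphism of $\fA$. A Hermitian form $p$ on an $N$-invariant subspace is
$N$-invariant if and only if $p(ax,y)=p(x,a^*y)$ for all $a\in\fA$.

Choose a nonzero self-adjoint idempotent $e\in\fA$ of least rank. Then
$e\fA e=\C e$. Put $E=eY$ and $Z=\spn\fA E$. The formula $b^*a=\langle a,b\rangle e$
defines an inner product on $\fA e$. The map $a\otimes x\mapsto ax$ identifies
$\fA e\otimes E$ with $Z$. Indeed, if $a_1,\dots,a_m\in\fA e$ are orthonormal and
$x_i\in E$, then $a_j^*\sum_ia_ix_i=x_j$. Therefore the $N$-invariant Hermitian forms
on $Z$ are exactly the tensor products of $\langle\cdot,\cdot\rangle$ with Hermitian
forms on $E$. They make up a finite dimensional real space $\mathcal P$, and each
$p\in\mathcal P$ satisfies
\begin{equation}
\label{form}
p(x,by)=p(eb^*x,y),\qquad x\in Z,\quad b\in\fA,\quad y\in E .
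\end{equation}
In particular, $e\fA x\ne0$ for every nonzero $x\in Z$.

Let $u\in\Iso(Y)$ and $e'=ueu^{-1}$, so that $uZ=\spn\fA e'Y$. If $e\fA e'\ne0$,
this space contains an element $v$ with $v^*v=e'$ and $vv^*=e$, and then $uZ=Z$.
Otherwise $e\fA$ annihilates $uZ$. Consequently, the sum $Y_0$ of the distinct
subspaces $uZ$, $u\in\Iso(Y)$, is direct.

The stabilizer $\mathcal S=\{u\in\Iso(Y):uZ=Z\}$ acts linearly on $\mathcal P$. Let us
show that this action is bounded. Fix an inner product $p\in\mathcal P$ and a finite
set $S$ with $e\in\fA_S$, and let $m=\dim F_S$. Let $u\in\mathcal S$. Since
$e\fA uE\ne0$, there is $n\in N$ with $enuE\ne0$. Replacing $u$ with $nu$ does not
change the form $p(u\,\cdot,u\,\cdot)$. So we may assume that $ee'\ne0$, where
$e'=ueu^{-1}$. Then a scalar multiple $v$ of $ee'$ satisfies $v^*v=e'$. This partial
isometry lies in $\fA_{S'}$, where $S'=S\cup uSu^{-1}$, and $\dim F_{S'}\le2m$. By
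John's theorem, $\|vy\|\le2\sqrt m\,\|y\|$ for $y\in F_{S'}$. If $x\in E$, then
$ux\in e'Y\subset F_{S'}$ and $vux\in E$. Hence
$$
p(ux,ux)=p(vux,vux)\le\const\|vux\|^2\le\const\|x\|^2\le\const p(x,x),
$$
with constants that do not depend on $u$. By the description of $\mathcal P$, the
inequality $p(ux,ux)\le\const p(x,x)$ extends to all $x\in Z$. Applying it to
$u^{-1}$ gives the reverse inequality.

Inner products span $\mathcal P$, so the image of $\mathcal S$ in the linear group of
$\mathcal P$ has compact closure. Averaging $p$ over this closure, we obtain an
$\mathcal S$-invariant inner product on $Z$. Transport it to each $uZ$ by means of
$u$, and declare the distinct subspaces $uZ$ orthogonal. This defines an invariant
inner product on $Y_0$.

Since $e\fA$ annihilates the summands other than $Z$, formula \eqref{form} holds for
this inner product and for all $x\in Y_0$. Its right-hand side is continuous in $x$,
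because $eb^*$ is a bounded operator into the finite dimensional space $E$. This
proves (ii) for vectors in $Z$. The general case follows by invariance. \bl

\section{\bf The unitary model}
\label{Model}

Denote by $\J(X)$ the closed two-sided ideal of $\A(X)$ generated by the operators
$g-I$, $g\in\Isoc(X)$. By Lemma \ref{basic}(iii), the operators of finite rank in
$\J(X)$ are dense in it. If $U,V\in\Iso(X)$ and $U-V$ is compact, then
$U^n-V^n=(U^nV^{-n}-I)V^n\in\J(X)$ for all $n\in\Z$. Therefore
\begin{equation}
\label{inJ}
f(U)-f(V)\in\J(X),\qquad f\in A(\T).
\end{equation}

The following is the transference theorem announced in the introduction.

\begin{thm}
\label{model}
For every Banach space $X$ there are a Hilbert space $\h$ and a contractive unital
homomorphism $\pi:\A(X)\to\mB(\h)$ with the following properties:

{\rm(i)} $\pi$ maps isometries to unitary operators, and its restriction to $\Iso(X)$
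is continuous in the weak operator topologies;

{\rm(ii)} for every $T\in\J(X)$, the operators $T$ and $\pi(T)$ are compact and have
the same nonzero eigenvalues with the same algebraic multiplicities.
\end{thm}

The space $X$ may be reducible, so we first pass to irreducible pieces. Fix a maximal
chain $\mathcal N$ of closed subspaces of $X$ that are invariant under $\Iso(X)$. It
contains the intersection and the closed span of any family of its members. For
$M\in\mathcal N$, let $M_-$ be the closed span of the members strictly contained in
$M$. We call the nonzero quotients $Y=M/M_-$ the {\it gaps}. Each $T\in\A(X)$ induces
an operator $T_Y$ on every gap, and isometries induce isometries. By maximality, a
gap has no nontrivial closed subspace invariant under the induced isometries.

We need the following simple case of a theorem of Ringrose \cite{Ri}.

\begin{lem}
\label{ring}
Let $T\in\A(X)$ have finite rank. Then $\sum_Y\rank T_Y\le\rank T$, where the sum is
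over all gaps. The multiplicity of any $\lambda\ne0$ as an eigenvalue of $T$ is the
sum of its multiplicities for the operators $T_Y$.
\end{lem}

\Pf If $F=TX$, then $\rank T_{M/M_-}\le\dim(F\cap M)-\dim(F\cap M_-)$. This gives the
first assertion.

The Riesz projection $P$ of $T$ at $\lambda$ is a polynomial in $T$. Put
$\nu(M)=\dim PM=\dim(PX\cap M)$. The multiplicity of $\lambda$ on $M/M_-$ is
$\nu(M)-\nu(M_-)$. For every positive value taken by $\nu$ there is a least member $M$
of $\mathcal N$ at which it is taken. Since $P$ is continuous and of finite rank,
$\nu(M_-)$ is the preceding value. So these differences add up to $\nu(X)$. \bl

\medskip

{\bf Proof of Theorem \ref{model}.} Call a gap {\it active} if some element of
$\Isoc(X)$ acts on it nontrivially. On the other gaps, $T_Y=0$ for all $T\in\J(X)$.

Let $Y$ be an active gap. Then $\Isoc(Y)\ne\{I\}$, and Theorem \ref{core} provides a
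subspace $Y_0$ with an invariant inner product. As $Y$ is irreducible, $Y_0$ is dense
in $Y$. For $y\in Y_0$, let $\ell_y\in Y^*$ be the extension of the functional
$x\mapsto(x,y)$. The common kernel of the $\ell_y$ is a proper closed invariant
subspace, so these functionals separate the points of $Y$.

Let $\h_Y$ be the completion of $Y_0$ with respect to the inner product. For
$u\in\Iso(X)$, the restriction of $u_Y$ to $Y_0$ extends to a unitary operator
$\pi_Y(u)$ on $\h_Y$. For $T=\sum c_ku_k\in\A(X)$ put $\pi_Y(T)=\sum c_k\pi_Y(u_k)$.
Then
\begin{equation}
\label{coef}
(\pi_Y(T)x,y)=\ell_y(T_Yx),\qquad x,y\in Y_0 .
\end{equation}
Hence $\pi_Y$ is well defined, and it is a contractive homomorphism. By the
Hahn--Banach theorem, the right-hand side of \eqref{coef} has the form
$\phi(T\tilde x)$ with $\tilde x\in X$ and $\phi\in X^*$. So the direct sum $\pi$ of
the $\pi_Y$ over all active gaps satisfies (i).

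The vectors of $Y_0$ are dense in both $Y$ and $\h_Y$, and the functionals they define
separate points in both spaces. Therefore \eqref{coef} implies that
$$
\rank\pi_Y(T)=\rank T_Y,\qquad T\in\A(X).
$$
For an operator $R$ of finite rank, the algebraic multiplicity of $\lambda\ne0$ equals
$\rank R^m-\rank R^m(R-\lambda I)^m$ for all large $m$. Thus, if $T\in\J(X)$ has
finite rank, then $\pi_Y(T)$ and $T_Y$ have the same nonzero eigenvalues with the same
multiplicities. By Lemma \ref{ring}, $\pi(T)$ has finite rank and (ii) holds for $T$.

For an arbitrary $T\in\J(X)$, take finite rank operators $T_k\in\J(X)$ with
$\|T_k-T\|_\A\to0$. Then $T_k\to T$ and $\pi(T_k)\to\pi(T)$ in the operator norms.
Nonzero eigenvalues of compact operators, counted with multiplicity, depend
continuously on the operator in norm. This proves (ii). \bl

\section{\bf The trace formula for isometries}
\label{Trace}

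We can now prove the main result.

\begin{thm}
\label{main}
Let $U$ and $V$ be isometries of a Banach space $X$ with $U-V\in\bS_1(X)$. Then there
is a real function $\bxi\in L^1(\T)$ such that
$$
\int_\T|\bxi(\z)|\,|d\z|\le\frac\pi2\sum_j|\lambda_j(UV^{-1}-I)|
$$
and the following holds. For every operator Lipschitz function $f$ on $\T$, the
operator $f(U)-f(V)$ is compact,
$$
\sum_j\big|\lambda_j\big(f(U)-f(V)\big)\big|\le c(f)\sum_j|\lambda_j(UV^{-1}-I)|,
$$
and trace formula \eqref{LK} is valid. The constant $c(f)$ depends only on $f$.
\end{thm}

We use the following facts about unitary operators $U_0$ and $V_0$ with trace class
difference. The pair has a real spectral shift function $\bxi$ with
$\int_\T|\bxi|\,|d\z|\le\frac\pi2\|U_0-V_0\|_{\bS_1}$; see \cite{Kr2} and \cite{Ya},
Chapter 8. If $f$ is operator Lipschitz, then
$\|f(U_0)-f(V_0)\|_{\bS_1}\le c(f)\|U_0-V_0\|_{\bS_1}$, see \cite{AP2}, and
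\eqref{LK} holds for $U_0$ and $V_0$, see \cite{AP1}.

\medskip

{\bf Proof of Theorem \ref{main}.} Let $\pi$ be as in Theorem \ref{model}, and put
$U_0=\pi(U)$ and $V_0=\pi(V)$. The operator $U_0V_0^{-1}-I$ is compact and normal, and
it has the same nonzero eigenvalues as $UV^{-1}-I$. Hence
\begin{equation}
\label{norms}
\|U_0-V_0\|_{\bS_p}^p=\sum_j|\lambda_j(UV^{-1}-I)|^p,\qquad1\le p<\infty .
\end{equation}
In particular, $U_0-V_0$ is of trace class. Let $\bxi$ be the spectral shift function
of the pair $(U_0,V_0)$ described above.

An operator Lipschitz function $f$ is Lipschitz, so it lies in $A(\T)$. By \eqref{inJ}
and Theorem \ref{model}, the operators $f(U)-f(V)$ and $f(U_0)-f(V_0)$ are compact and
have the same nonzero eigenvalues. The second operator is of trace class. By Weyl's
inequality, the sum of the moduli of its eigenvalues is at most its trace norm. By
Lidskii's theorem, the sum of its eigenvalues is its trace, which equals
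$\int_\T f'\bxi\,d\z$. \bl

\medskip

{\bf Remark 1.} For real functions, the class in Theorem \ref{main} is the largest
possible. Suppose that $f$ is real, and that $f(U)-f(V)$ is compact with summable
eigenvalues for all unitary $U$ and $V$ with trace class difference. This operator is
self-adjoint, and so it is of trace class. By \cite{AP2}, $f$ is operator Lipschitz.

\medskip

{\bf Remark 2.} If $\sum|n\widehat f(n)|<\infty$, which is Krein's condition, then the
series $\sum\widehat f(n)(U^n-V^n)$ converges in the nuclear norm. If, in addition, $X$
has the approximation property, we can apply \eqref{LK} term by term. It follows that
the left-hand side of \eqref{LK} is then also the nuclear trace of $f(U)-f(V)$. We do
not know whether $f(U)-f(V)$ is nuclear for every operator Lipschitz function $f$.

\medskip

The same argument shows that the Potapov--Sukochev theorem \cite{PS} survives on Banach
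spaces as a statement about eigenvalues.

\begin{thm}
\label{lip}
Let $1<p<\infty$, let $f$ be a Lipschitz function on $\T$, and let $U$ and $V$ be
isometries of $X$ with $U-V\in\bS_p(X)$. Then
$$
\sum_j\big|\lambda_j\big(f(U)-f(V)\big)\big|^p
\le c_p\|f\|_{\rm Lip}^p\sum_j|\lambda_j(UV^{-1}-I)|^p .
$$
If $f$ is real, then these eigenvalues of $f(U)-f(V)$ are real.
\end{thm}

\Pf We may replace $U$ and $V$ with $U_0$ and $V_0$. It remains to combine
\eqref{norms} and Weyl's inequality with the estimate
$\|f(U_0)-f(V_0)\|_{\bS_p}^p\le c_p\|f\|_{\rm Lip}^p\|U_0-V_0\|_{\bS_p}^p$. This
estimate is the unitary form of the Potapov--Sukochev theorem, see \cite{ACS}. \bl

\section{\bf Nuclear perturbations}
\label{Nuc}

On Hilbert space, the ideal $\bS_1$ coincides with the ideal of nuclear operators. On
Banach spaces the second ideal is larger, and it is too large for Krein's theorem.

\begin{thm}
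\label{nuc}
There are a reflexive space $X$ with the approximation property and an isometry $U$ of
$X$ such that $U-I$ is nuclear, but the pair $(U,I)$ has no integrable spectral shift
function. More precisely, there is no $\bxi\in L^1(\T)$ for which \eqref{LK} holds, with
$V=I$ and with the nuclear trace, for all trigonometric polynomials $f$.
\end{thm}

\Pf Fix $n\ge1$, and put $N=4^n$ and $N_k=2^kN$. Let $\Lambda_n$ be the set of the
numbers
$$
\pm\frac j{4^kN},\qquad N_k\le j<2N_k,\quad0\le k<n .
$$
They are distinct, and the sum of the positive ones is at least $nN$. Consider the
function
$$
\varkappa(t)=\sum_{\omega\in\Lambda_n}\omega e^{\ri\omega t}
=2\ri\sum_{k=0}^{n-1}\frac1{4^kN}\sum_{N_k\le j<2N_k}j\sin jx_k,
\qquad x_k=\frac t{4^kN}.
$$
Let $\delta_k=\dist(x_k,2\pi\Z)$ and $y_k=N_k\delta_k$. The inequality
$|\sin jx_k|\le j\delta_k$ and summation by parts show that the $k$th term has modulus
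at most $\const N\min(y_k,1/y_k)$. Let $m$ be the largest index with
$\delta_m<\pi4^{-n}$, and put $m=-1$ if there is none. For $k\le m$ we have
$\delta_k=4^{m-k}\delta_m$, and so $y_k=2^{m-k}y_m$. For $k>m$ we have $y_k\ge2^k$.
Summing geometric progressions, we get
$$
\sup_{t\in\R}|\varkappa(t)|\le\const N .
$$

Let $X_n$ be the span of the functions $e^{\ri\omega t}$, $\omega\in\Lambda_n$, with the
supremum norm, and let $D=-\ri\,d/dt$ act on $X_n$. For $x\in X_n$, the function $Dx$
is the mean of $x(s)\varkappa(\cdot-s)$ over a common period in $s$. So the nuclear norm
of $D$ is at most $\const N$. The translation $U_n=e^{\ri\tau D}$ with $\tau=n^{-2}N^{-1}$
is an isometry of $X_n$. Since $U_n-I=\ri\int_0^\tau e^{\ri sD}D\,ds$, the nuclear norm
of $U_n-I$ is at most $\const n^{-2}$. The positive arguments of the eigenvalues of $U_n$
add up to at least $1/n$.

Let $X$ be the $\ell^2$-sum of the spaces $X_n$, and let $U=\bigoplus U_n$. Then $U-I$ is
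nuclear. Its eigenvalues are the numbers $e^{\pm\ri\theta_j}-1$, where $0<\theta_j\le1/2$,
$\theta_j\to0$ and $\sum\theta_j=\infty$.

Suppose that \eqref{LK} holds for trigonometric polynomials. Then it holds for all smooth
$f$. If $f$ vanishes near $1$, its left-hand side is
$\sum_j\big(f(e^{\ri\theta_j})+f(e^{-\ri\theta_j})\big)$. Hence, for almost all
$\theta\in(0,1)$, the function $\bxi(e^{\ri\theta})$ differs by a constant from the number
of $j$ with $\theta_j>\theta$. The integral of this counting function is
$\sum\theta_j=\infty$, so $\bxi$ is not integrable. \bl

\section{\bf The case of Hermitian operators}
\label{Herm}

Theorem \ref{model} also applies to Hermitian operators. Let $A\in\mB(X)$ be Hermitian,
and let $u=e^{\ri tA}$ with $t>0$ small. By Lemma \ref{basic}(i), $\|u-I\|_\A<1$. So the
series
$$
\ri tA=\sum_{k\ge1}\frac{(-1)^{k-1}}k(u-I)^k
$$
converges in $\A(X)$. Thus $A\in\A(X)$, and $A\in\J(X)$ if $A$ is compact. The operator
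$\pi(A)$ is self-adjoint, since $e^{\ri s\pi(A)}=\pi(e^{\ri sA})$ is unitary for all real
$s$. Consequently, for a Hermitian operator $K\in\bS_p(X)$,
\begin{equation}
\label{Kp}
\|\pi(K)\|_{\bS_p}^p=\sum_j|\lambda_j(K)|^p<\infty .
\end{equation}

We begin with the Lifshits--Krein formula, in which the unperturbed operator may be
unbounded. Suppose that $\ri A$ generates a strongly continuous group of isometries. For a
function $f(x)=\int_\R e^{\ri tx}\,d\mu(t)$, where $\mu$ is a finite complex measure, we put
$f(A)=\int_\R e^{\ri tA}\,d\mu(t)$.

\begin{thm}
\label{herm}
Let $\ri A$ be the generator of a strongly continuous group of isometries of $X$. Let
$K\in\bS_1(X)$ be Hermitian, and let $B=A+K$. Then there is a real function
$\bxi\in L^1(\R)$ with $\|\bxi\|_{L^1}\le\sum_j|\lambda_j(K)|$ and with the following
property. If $f$ is the Fourier transform of a finite measure and is operator Lipschitz on
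$\R$, then $f(B)-f(A)$ is compact, its eigenvalues are absolutely summable, and
$$
\trace\big(f(B)-f(A)\big)=\int_\R f'(x)\bxi(x)\,dx .
$$
\end{thm}

\Pf By Trotter's formula, $e^{\ri tB}$ is the strong limit of
$(e^{\ri tA/n}e^{\ri tK/n})^n$, and it is an isometry. By Theorem \ref{model}(i) and
Stone's theorem, $\pi(e^{\ri tA})=e^{\ri tA_0}$ for a self-adjoint operator $A_0$. Put
$B_0=A_0+\pi(K)$. Applying $\pi$ to Trotter's formula and using (i) again, we get
$\pi(e^{\ri tB})=e^{\ri tB_0}$.

The operator
$$
\Phi(t)=e^{\ri tB}-e^{\ri tA}=\ri\int_0^te^{\ri sB}Ke^{\ri(t-s)A}\,ds
$$
is compact, and so it lies in $\J(X)$. The function $\Phi$ is norm continuous, because
$\|\Phi(s)\|\le|s|\cdot\|K\|$ and
$$
\Phi(t+s)-\Phi(t)=(e^{\ri sB}-I)\Phi(t)+\Phi(s)e^{\ri tA}.
$$
For the same reason $\pi(\Phi(t))=e^{\ri tB_0}-e^{\ri tA_0}$ is norm continuous. Both
functions are bounded. Approximating $\int\Phi\,d\mu$ by integral sums, we find operators
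$T_k\in\J(X)$ such that $T_k\to f(B)-f(A)$ and $\pi(T_k)\to f(B_0)-f(A_0)$ in norm. Hence
these two differences are compact and have the same nonzero eigenvalues.

By \eqref{Kp} and Krein's theorem \cite{Kr1}, the pair $(B_0,A_0)$ has a real spectral shift
function $\bxi$ with $\|\bxi\|_{L^1}\le\sum_j|\lambda_j(K)|$. By \cite{Pe2}, the operator
$f(B_0)-f(A_0)$ is of trace class, and its trace is $\int f'\bxi\,dx$. \bl

\medskip

We conclude with two more trace formulae. In the second one, for a polynomial $p$ in two
variables, $p(A,B)$ is formed by writing the powers of $A$ to the left of the powers of $B$.

\begin{thm}
\label{more}
Let $A$ and $B$ be bounded Hermitian operators on a Banach space $X$.

{\rm(i)} If $m\ge2$ is an integer and $K=B-A\in\bS_m(X)$, then there is a compactly supported
function $\eta\in L^1(\R)$ such that $\|\eta\|_{L^1}\le c_m\sum_j|\lambda_j(K)|^m$ and
$$
\trace\Big(f(B)-\sum_{k=0}^{m-1}\frac1{k!}\frac{d^k}{dt^k}f(A+tK)\Big|_{t=0}\Big)
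=\int_\R f^{(m)}(x)\eta(x)\,dx
$$
for all polynomials $f$.

{\rm(ii)} If $AB-BA\in\bS_1(X)$, then there is a real compactly supported function
$g\in L^1(\R^2)$ such that
$$
\trace\big(\ri\,[p(A,B),q(A,B)]\big)=\frac1{2\pi}\iint_{\R^2}
\Big(\frac{\partial p}{\partial x}\frac{\partial q}{\partial y}
-\frac{\partial p}{\partial y}\frac{\partial q}{\partial x}\Big)g(x,y)\,dx\,dy
$$
for all polynomials $p$ and $q$.
\end{thm}

\Pf For self-adjoint operators on Hilbert space, (i) is due to Koplienko \cite{Kop} if $m=2$,
and to Potapov, Skripka and Sukochev \cite{PSS} if $m\ge3$. Assertion (ii) on Hilbert space is
due to Helton and Howe \cite{HH} and Carey and Pincus \cite{CP}.

Apply \eqref{Kp} to $K$ in case (i), and to $\ri(AB-BA)$ in case (ii). We see that $\pi(A)$
and $\pi(B)$ satisfy the hypotheses of these theorems. In each case the operator under the
trace belongs to the ideal of $\A(X)$ generated by $K$ or by $AB-BA$, and so to $\J(X)$. Its
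image under $\pi$ is the same expression in $\pi(A)$ and $\pi(B)$. The result follows from
Theorem \ref{model}(ii) and Lidskii's theorem. \bl

\end{document}
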